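\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hf}{\frac12}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Regular Homotopies without Quadruple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed connected surface, orientable or not, and let $i,j:F\to\R^3$ be regularly homotopic immersions having no quadruple points. The parity of the number of quadruple points in a generic regular homotopy from $i$ to $j$ is known to depend only on $i$ and $j$. We show that it is the only obstruction: if it is even then all the quadruple points may be removed, and if it is odd then all but one. In particular, every immersed sphere without quadruple points may be deformed into a round sphere without creating any. This answers in the negative a question of Seidel and a question of M\"ader-Baumdicker and Seidel.

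For a closed connected manifold $M$ of any dimension $n\ge2$, we determine when the $(n+2)$-tuple points can be removed from a regular homotopy of $M$ in $\R^{n+1}$. We deduce that $S^6$ can be everted in $\R^7$ with no $8$-tuple point, and that for $k\ge3$ every immersion of a closed connected $k$-manifold into $\R^{k+1}$ is regularly homotopic to one with at most one $(k+1)$-tuple point.
\end{abstract}

\maketitle

\section{Introduction}

Max and Banchoff \cite{MB} proved that a sphere cannot be everted in $\R^3$ without passing through a quadruple point. Nowik \cite{N1} showed that for any two regularly homotopic generic immersions $i,j$ of a closed surface, the number mod 2 of quadruple points in a generic regular homotopy between them is an invariant $Q(i,j)$. This invariant belongs to the theory of local and finite order invariants developed in \cite{G},\cite{N3},\cite{N4}, and it was computed for $j=i\circ h$ in \cite{N2},\cite{N4}. These results tell us when quadruple points must occur.

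The converse problem, of when they can be avoided, has been raised in connection with the Willmore energy, since an immersion with energy below $16\pi$ has no quadruple points \cite{LY}. Seidel \cite{Se} showed that immersed spheres without \emph{triple} points fall into infinitely many classes, and found a family $J$ of them which cannot be deformed into an embedding without creating triple points. He asked whether quadruple points are needed as well (\cite[Question 1.8]{Se}, repeated as \cite[Question 1.14]{MS}). M\"ader-Baumdicker and Seidel \cite[Section 1.7]{MS} pose the problem of finding an invariant of immersions without quadruple points which would prove this.

We show that there is no such invariant. For every closed connected surface, the immersions without quadruple points in a given regular homotopy class form precisely two components, and $Q$ tells them apart (Theorem \ref{surf}). Both Seidel's question and \cite[Question 1.12]{MS} therefore have a negative answer (Corollary \ref{sph}). Our proof applies to hypersurfaces of every dimension $n\ge2$, with $(n+2)$-tuple points in place of quadruple points (Theorem \ref{dyn}). Parity is again the only obstruction, except for orientable manifolds of odd dimension, where we give the complete list of obstructions. We also obtain the corresponding statement for a single immersion (Theorem \ref{stat}), which is a converse to the parity obstruction studied by Freedman \cite{F} and Eccles \cite{E}. Whitney tricks for multiple points were established in codimension at least 3 in \cite{MW}, and in codimension 2 in \cite{AMSW}. They do not cover codimension 1.

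The main idea is taken from Nowik's classification of finite order invariants (\cite{N3}, \cite[Section 2]{N4}). He attaches to each codimension 1 singularity a symbol, recording its local form and a degree, and proves that immersions with equal symbols are joined by a regular homotopy which preserves the singularities. The jump of an order 1 invariant then depends only on the symbol, and loops around the codimension 2 strata give relations among the jumps. The connecting homotopy in this argument may have any number of other quadruple points. We replace it by one which has none, built from thin fingers in the spirit of the claspers of \cite{H}. Each symbol then acts on the set of components itself, and Nowik's relations become relations among commuting permutations.

The new geometric input is in Section \ref{fing}. The relations in Section \ref{rel} are those of \cite{N3},\cite{N4}, written in arbitrary dimension. The general theorems are proved in Section \ref{rem}, and Section \ref{quad} treats surfaces.

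\section{Fingers}\label{fing}

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, and put $r=n+2$ and $E=\R^{n+1}$. An \emph{$r$-tuple point} of a map is a point with at least $r$ preimages. An immersion $M\to E$ is \emph{clean} if it has no $r$-tuple point. This is an open condition in the $C^1$ topology, and it holds for self-transverse immersions.

Fix a regular homotopy class $\A$ of immersions $M\to E$. In this section and the next we work in its universal cover $\widetilde\A$, whose elements we still call immersions. An immersion obtained from a given one by a small perturbation, or by a specified regular homotopy, is lifted accordingly. (The cover serves only to keep track of homotopy classes of regular homotopies.) We write $g\approx g'$ if $g,g'$ are joined by a path of clean immersions, and $g\approx_0g'$ if they are joined by a path of clean immersions whose images miss $0$. The set of $\approx$-classes is denoted $\K$. Translations of $E$ act on $\widetilde\A$ and preserve each $\approx$-class.

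A non-zero normal vector to an immersion determines, together with the orientation of $E$, a point of the orientation cover of $M$. The component containing this point is the \emph{sign} of the vector. So there are two signs $+,-$ if $M$ is orientable, and only one sign if it is not. For $y\notin g(M)$ let $d_y(g)$ be the degree of $g:M\to E-\{y\}$. It lies in $\Z$ if $M$ is orientable, in which case we fix an orientation, and in $\Z/2$ otherwise. We name the signs so that $d_y$ increases by 1 when a sheet sweeps over $y$ in a direction of sign $+$.

\begin{dfn}\label{cont}
A \emph{1-frame} is a unit vector $\nu_1\in E$. An \emph{$r$-frame} is a sequence of unit vectors $\nu_1,\dots,\nu_r$ which are the vertices of a positively oriented simplex containing $0$ in its interior.

For $k=1$ or $k=r$, a \emph{$k$-contact} is an immersion $f$ with $f^{-1}(0)=\{x_1,\dots,x_k\}$ and with no $r$-tuple point other than $0$, together with a $k$-frame such that $\nu_l$ is normal to $f$ at $x_l$. The \emph{signs} of the contact are those of $\nu_1,\dots,\nu_k$, in this order.
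\end{dfn}

The space of $k$-frames is connected. For each $r$-frame there is $c>0$ such that
\begin{equation}\label{pos}
\max_l\,\langle y,\nu_l\rangle\ge c|y|\qquad\text{for all } y\in E .
\end{equation}

Let $f'$ be $C^1$-close to a contact $f$. Near $0$, the $l$th sheet of $f'$ is the zero set of a function $\phi_l$ whose gradient is close to $\nu_l$. If $k=r$ and the numbers $\phi_l(0)$ are all $\ge0$ or all $\le0$, then by (\ref{pos}) the $\phi_l$ have no common zero, except possibly $0$. We call $f'$ a \emph{negative resolution} of $f$ if $\phi_l(0)>0$ for all $l$, that is, if no sheet has yet reached $0$ in moving along $\nu_l$. We call it a \emph{positive resolution} if $\phi_l(0)<0$ for all $l$. Resolutions are clean and miss $0$.

Any two negative resolutions sufficiently close to $f$ are $\approx_0$ equivalent. Indeed, translate their sheets near $x_l$ by $-\eta\nu_l$, where $\eta$ is small but much larger than their distance from $f$, and then interpolate linearly. The same holds for positive resolutions. We denote the resolutions by $f_-$ and $f_+$. Their $\approx_0$-classes are constant along any path of contacts.

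We now construct contacts. Let $g$ be a clean immersion missing $0$. A \emph{string} for $g$ is a point $x\in M$, its \emph{foot}, and an immersed arc $\gamma:[0,1]\to E$ such that $\gamma(0)=g(x)$, $\gamma'(0)$ is normal to $g$ at $x$, $\gamma^{-1}(0)=\{1\}$, and $\gamma$ is straight near its end. Its \emph{sign} is that of $\gamma'(0)$, and its \emph{direction} is $\gamma'(1)/|\gamma'(1)|$.

Identify a small disc $D\subset T_xM$ with a neighborhood of $x$, using the exponential map of a fixed metric. Define $\beta:D\times[0,1]\to E$ by
$$\beta(v,s)=\gamma(s)+P_s\,dg(v)+\kappa(s)\big(g(v)-g(x)-dg(v)\big),$$
where $P_s$ is parallel transport in the normal bundle of $\gamma$, and $\kappa$ is a fixed function with $\kappa(0)=1$ and $\kappa=0$ on $[\hf,1]$. Then $\beta(v,0)=g(v)$ and $\beta(0,s)=\gamma(s)$, and $\beta$ is an immersion when $D$ is small. Fix a bump function $u:[0,\infty)\to[0,1]$, equal to 1 near $0$ and to 0 on $[1,\infty)$. For small $\delta>0$ and $0\le\lambda\le1$, replace $g$ on $D$ by
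$$v\longmapsto\beta\big(v,\lambda u(|v|/\delta)\big).$$
This is a regular homotopy starting at $g$, which we call \emph{pushing a finger} along the string. Given several strings with distinct feet, we push all the fingers at once and denote the result by $g^\lambda$.

\begin{dfn}\label{good}
Given $k$ strings with distinct feet, let $Z$ be $M$ with an interval attached at each foot. The immersion $g$ and the strings define a map $Z\to E$. The system of strings is \emph{good} if the directions form a $k$-frame, and every $y\ne0$ has at most $n+1$ preimages in $Z$.
\end{dfn}

\begin{lemma}\label{thin}
For a good system and small $\delta$, $f=g^1$ is a $k$-contact whose signs are those of the strings, and $f_-\approx_0g$. For a compact smooth family of immersions and good systems, one bound on $\delta$ serves for the whole family.
\end{lemma}

\begin{proof}
Let $B$ be a small ball about $0$ which meets the image of $Z$ only in the final straight segments. For small $\delta$, only the ends of the fingers enter $B$. The $l$th of these is a graph over part of $\nu_l^\perp$ lying in the half space $\langle y,\nu_l\rangle\le0$, and in its interior if $\lambda<1$. By (\ref{pos}), the only possible $r$-tuple point in $B$ is $0$, at $\lambda=1$.

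Suppose that for a sequence $\delta\to0$ there were $r$ distinct points of $M$ with the same image under some $g^\lambda$, outside $B$. Send a point $v$ in the $\delta$-disc about a foot to the point $\lambda u(|v|/\delta)$ of the attached interval, and any other point of $M$ to itself. Passing to a subsequence, our $r$ points converge in $Z$ to preimages of a single $y\neq0$. By goodness, two of the limits coincide. If this happens off the intervals, it contradicts the local injectivity of $g$. If it happens on an interval, including its foot, it contradicts the local injectivity of $\beta$. The same argument applies in a compact family.

So $g^1$ is a contact, and $g^\lambda$ is clean and misses $0$ for $\lambda<1$. For $\lambda$ near 1 it is a negative resolution of $g^1$. As $\lambda$ varies, the foot travels along $\gamma$ with normal $\gamma'$, so the signs are as stated.
\end{proof}

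\begin{lemma}\label{move}
Let $g_0\approx_0g_1$, and let good systems with the same sequence of signs be given for $g_0$ and $g_1$. Then the two resulting contacts are joined by a path of contacts.
\end{lemma}

\begin{proof}
Let $g_t$ be a smooth path of clean immersions missing $0$. Join the two frames by a path of frames. Since the signs agree, we can join the feet, together with their normal vectors, by paths. Since $n\geq2$, we can keep the feet distinct. Choose homotopies of the arcs which satisfy the resulting conditions at their two ends.

Goodness is an open condition, so it holds for $t$ near $0$ and $1$. For the remaining $t$ we put everything in general position in $E\times[0,1]$, which has dimension at least 4. The track of $g_t$ is then a self-transverse hypersurface, whose triple locus has codimension 3. The tracks of the strings have dimension 2, and those of the feet have dimension 1. So we may assume the following.
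\begin{enumerate}
\item Each arc is immersed for every $t$, and meets $0$ only at its end. (Failure of either has codimension $n+1\ge3$.)
\item The strings, including their feet, miss the triple locus of $g_t$.
\item Away from $0$, two points of the strings coincide only at isolated points of $E\times[0,1]$. These lie neither on $g_t(M)$ nor on a third point of the strings.
\end{enumerate}
A point $y\ne0$ on a string now has at most $3\le n+1$ preimages in $Z$, and any other point has at most $n+1$ since $g_t$ is clean. So the system is good for all $t$, and by Lemma \ref{thin}, $g_t^1$ is a path of contacts. The square $(t,\lambda)\mapsto g_t^\lambda$ shows that it joins the correct lifts in $\widetilde\A$.
\end{proof}

This is the step which fails for plane curves, where a moving string cannot avoid the double points.

\begin{prop}\label{key}
Let $k=1$ or $k=r$.
\begin{enumerate}
\item For every clean $g$ missing $0$ and every sequence of $k$ signs, there is a $k$-contact $f$ with these signs and with $f_-\approx_0g$.
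\item If $f,f'$ are $k$-contacts with the same signs and $f_-\approx_0f'_-$, then $f_+\approx_0f'_+$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), perturb $g$ to be self-transverse. Strings in general position with the given signs form a good system, and we apply Lemma \ref{thin}.

For (2), by Lemma \ref{move} it is enough to join any contact $f$, through contacts, to one obtained by pushing fingers from a negative resolution of $f$. After a $C^1$-small deformation through contacts we may assume $f(v)=df(v)$ near each $x_l$. Then in some ball $B$ about $0$ the sheets of $f$ are the hyperplanes $\nu_l^\perp$. We describe nearby sheets as graphs over $\nu_l^\perp$ in the direction $\nu_l$.

Let $\chi_l\ge0$ be a bump function on $\nu_l^\perp$, supported in the interior of $B$ and equal to 1 near $0$. For small $\eta>0$, the graphs of $-\eta\chi_l$ give a negative resolution $g$. The straight segments from $-\eta\nu_l$ to $0$ meet $g$ only at their feet and meet each other only at $0$, so they form a good system. Pushing fingers along them gives the graphs of
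$$-\eta\big(\chi_l(v)-u(|v|/\delta)\big).$$
These functions are $\le0$ and vanish near $v=0$. Multiply them by a factor decreasing from 1 to 0. The $l$th sheet remains in the half space $\langle y,\nu_l\rangle\le0$, so by (\ref{pos}) this is a path of contacts, and it ends at $f$. All the immersions used here lie in a convex set of graphs, so the lifts agree.
\end{proof}

\begin{prop}\label{deg}
Every class in $\K$ contains immersions $g$ missing $0$ with any prescribed value of $d_0(g)$. If $g\approx g'$, both miss $0$, and $d_0(g)=d_0(g')$, then $g\approx_0g'$.
\end{prop}

\begin{proof}
By Proposition \ref{key} with $k=1$, each sign $\epsilon$ defines a map $S_\epsilon$ from the set of $\approx_0$-classes to itself, taking the class of $f_-$ to that of $f_+$ for every 1-contact $f$ of sign $\epsilon$. A 1-contact is clean, so $S_\epsilon$ preserves the $\approx$-class. It changes $d_0$ by $\pm1$ according to the sign, which gives the first statement.

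Reversing $\nu_1$ interchanges $f_-$ and $f_+$. So $S_-=S_+^{-1}$ if $M$ is orientable, and if $M$ is non-orientable then the single map $S$ is an involution. A clean regular homotopy from $g$ to $g'$ in general position sweeps over $0$ finitely many times, one sheet at a time. Each such event applies $S_\pm$, or $S$, to the $\approx_0$-class. Since $d_0(g)=d_0(g')$, the composition of these maps is the identity.
\end{proof}

\section{Relations among multiple points}\label{rel}

Let $H_t$ be a regular homotopy which is clean for $t\neq t_0$, and such that $H_{t_0}$ has a single $r$-tuple point $p$. Assume that exactly $r$ sheets pass through $p$, and that any $r-1$ of their unit normals $\nu_l$ are linearly independent. We can direct the normals so that $\sum c_l\nu_l=0$ with all $c_l>0$. Let $b_l$ be the speed of the $l$th sheet in the direction $\nu_l$. We call $H_t$ a \emph{passage} if $\sum c_lb_l\ne0$, which says that the tracks of the $r$ sheets in $E\times\R$ are transverse. Reversing all the normals if necessary, we arrange that $\sum c_lb_l>0$.

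There is then $w\in E$ with $b_l>\langle w,\nu_l\rangle$ for all $l$. After translation by $-p-(t-t_0)w$, the passage goes from a negative to a positive resolution of an $r$-contact $f$. Geometrically, a small simplex with inward normals $\nu_l$ shrinks to a point, and the opposite simplex appears.

If $M$ is non-orientable, the \emph{symbol} of the passage is $d=d_0(f_-)\in\Z/2$. If $M$ is orientable, it is the pair consisting of $d=d_0(f_-)\in\Z$ and the number $a$ of normals of sign $+$.

\begin{prop}\label{act}
For each symbol $\sigma$ there is a map $\Phi_\sigma:\K\to\K$ such that every passage with symbol $\sigma$ starting in a class $c$ ends in $\Phi_\sigma c$. For every $c$ and $\sigma$ such a passage exists. The maps $\Phi_\sigma$ commute.
\end{prop}

\begin{proof}
Existence follows from Propositions \ref{deg} and \ref{key}(1).

Given a passage, number its sheets so that those of sign $+$ come first and the frame is positively oriented. This is possible since two of the sheets have the same sign, and exchanging them reverses the orientation. Two passages with the same symbol then give contacts $f,f'$ with the same signs and with $d_0(f_-)=d_0(f'_-)$. If $f_-\approx f'_-$, then $f_-\approx_0f'_-$ by Proposition \ref{deg}, and so $f_+\approx f'_+$ by Proposition \ref{key}(2). So $\Phi_\sigma$ is well defined.

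Given $c,\sigma,\sigma'$, take a passage with symbol $\sigma$ which starts in $c$ and takes place inside a small ball $B$. Carry out the construction of a passage with symbol $\sigma'$ at a point outside $B$, choosing all strings to miss $B$. We obtain an immersion in $c$ on which the two passages can be performed independently, and neither changes the symbol of the other. Performing them in the two orders gives $\Phi_\sigma\Phi_{\sigma'}c=\Phi_{\sigma'}\Phi_\sigma c$.
\end{proof}

A regular homotopy is \emph{generic} if its ends and its track are self-transverse, and its $r$-tuple points are passages occurring at distinct times. Any regular homotopy with self-transverse ends becomes generic after a small perturbation. Since $\widetilde\A$ is connected, any class is carried to any other by a product of maps $\Phi_\sigma$. As the maps commute, it follows that \emph{two products which agree on one class agree on all of $\K$}. So each relation needs to be checked on just one immersion.

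For orientable $M$, we extend $d_y(g)$ to points $y$ of the image, by pushing each sheet through $y$ off to either side and averaging over all the choices. In a small ball in which the sheets are $\{\phi_l=0\}$ we then have
\begin{equation}\label{avg}
d_y(g)=C+\hf\sum_l\pm\,\mathrm{sgn}\,\phi_l(y),
\end{equation}
where $\mathrm{sgn}\,0=0$, and the constant $C$ and the signs are unchanged by small regular homotopies. The \emph{level} of a passage is
$$m=d_p(H_{t_0})=d+a-\frac r2\ \in\ \Z+\frac r2 .$$
From now on we write the symbol as $(a,m)$.

\begin{prop}\label{inv}
If $M$ is non-orientable or $n$ is even, then all the maps $\Phi_\sigma$ are equal to a single map $\Phi$, and $\Phi^2=\Id$. If $M$ is orientable and $n$ is odd, then $\Phi_{a,m}=\Phi_m$ depends only on $m$, and $\Phi_m^2=\Id$.
\end{prop}

\begin{proof}
We use two local models, which for $n=2$ are the strata named $TQ$ and $QQ$ in \cite{N3},\cite{N4}. Either model can be realized in $\widetilde\A$ with any signs and any degree, as follows. Begin with a clean immersion missing $0$, with $d_0$ as desired. For each sheet of the model push a finger to $0$, with the required normal and sign, and bend its tip to agree with that sheet near $0$. Then perturb away from $0$ so that $0$ is the only $r$-tuple point. The parameters of the model are kept small, and act by translating the sheets near $0$.

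$TQ$: \ In coordinates $(x,y_1,\dots,y_n)$ take the $r$ sheets $\phi_l=0$, where
$$\phi_l=y_l\ \ (l\le n),\qquad \phi_{n+1}=x^2-\sum_l y_l-\lambda_2,\qquad \phi_r=x-\lambda_1 .$$
There is an $r$-tuple point iff $\lambda_2=\lambda_1^2$. Each side of this parabola is connected, and so determines one class. Cross the parabola by increasing $\lambda_2$, once with $\lambda_1<0$ and once with $\lambda_1>0$. At the $r$-tuple point,
$$\nabla\phi_1+\dots+\nabla\phi_{n+1}-2\lambda_1\nabla\phi_r=0 .$$
So both crossings are passages, with $\nu_l$ along $\nabla\phi_l$ for $l\le n+1$, and with $\nu_r$ along $-\lambda_1\nabla\phi_r$. Thus the two shrinking simplices lie on the same side of each of the first $n+1$ sheets, and on opposite sides of the last.

If $M$ is non-orientable then their degrees differ, and we get $\Phi_0=\Phi_1$. If $M$ is orientable then the two passages have the same level by (\ref{avg}), and their signs differ in exactly one place. We get $\Phi_{a,m}=\Phi_{a+1,m}$ for all $a<r$ and all $m$, so we may write $\Phi_m$.

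A passage run backwards is a passage, and in the orientable case it has the same level. So $\Phi^2=\Id$, respectively $\Phi_m^2=\Id$. It remains to treat orientable $M$ with $n$ even.

$QQ$: \ Take $r+1$ hyperplanes $L_j(y)=z_j$, where any $n+1$ of the linear forms $L_j$ are independent. The image of $L=(L_1,\dots,L_{r+1}):E\to\R^{r+1}$ has codimension 2. Let the parameter $z$ vary in a complementary plane, which we identify with $\R^{r+1}/L(E)$. The hyperplanes other than the $j$th have a common point iff $z$ lies on the line spanned by the $j$th standard basis vector. These $r+1$ lines are distinct, by the independence assumption.

A small circle about the origin crosses each line at two opposite points. Both crossings are passages, and their $r$-tuple points lie on opposite sides of the $j$th hyperplane. By (\ref{avg}) their levels are $C+\hf$ and $C-\hf$. The circle is a closed loop in $\widetilde\A$, so
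$$\big(\Phi_{C+\hf}\Phi_{C-\hf}\big)^{r+1}=\Id .$$
For $n$ even, $r+1$ is odd. Since the two maps are commuting involutions, they are equal. As $C+\hf$ may be any level, $\Phi_m$ is independent of $m$.
\end{proof}

\section{Removing multiple points}\label{rem}

We return from $\widetilde\A$ to actual immersions. For orientable $M$ and a self-transverse immersion $i$, let $N_d(i)$ be the number of $(n+1)$-tuple points $y$ of $i$ with $d_y(i)=d$.

\begin{thm}\label{dyn}
Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $H$ be a generic regular homotopy between immersions $i,j:M\to\R^{n+1}$.
\begin{enumerate}
\item Assume that $n$ is even or $M$ is non-orientable. Then $H$ is homotopic, relative to its ends, to a generic regular homotopy with at most one $(n+2)$-tuple point. It is homotopic to one with none iff its number of $(n+2)$-tuple points is even.
\item Assume that $n$ is odd and $M$ is orientable. If $N_d(i)\equiv N_d(j)\bmod 2$ for all $d$, then $H$ is homotopic, relative to its ends, to a regular homotopy with no $(n+2)$-tuple points. Otherwise every regular homotopy from $i$ to $j$ has such a point.
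\end{enumerate}
\end{thm}

\begin{proof}
Lift $H$ to $\widetilde\A$, and let $c,c'\in\K$ be the classes of its ends. Any path in $\widetilde\A$ with the same ends projects to a regular homotopy which is homotopic to $H$ relative to its ends.

(1) If $H$ has $q$ passages then $c'=\Phi^qc$. If $q$ is even then $c'=c$, so the ends are joined by a clean path. If $q$ is odd then $c'=\Phi c$, so by Proposition \ref{act} they are joined by a path with a single passage. Finally, the parity of $q$ is invariant under homotopy relative to the ends, since the $r$-tuple points of a generic two-parameter family form a compact 1-manifold.

(2) Let $q_m$ be the number of passages of level $m$. The unordered $(n+1)$-tuples of distinct points having the same image under the track of $H$ form a compact 1-manifold. Its boundary consists of the $(n+1)$-tuple points of $i$ and $j$. By (\ref{avg}), the degree is locally constant on this 1-manifold, except at the $r$ points lying over each passage. At each of these it jumps between $m-\hf$ and $m+\hf$, where $m$ is the level. Counting the ends of the part on which the degree is $d$, we get
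\begin{equation}\label{count}
N_d(i)+N_d(j)\equiv r\,\big(q_{d-\hf}+q_{d+\hf}\big)\pmod 2 .
\end{equation}
Applied to a clean regular homotopy, this shows that the condition on $N_d$ is necessary. Conversely, suppose the condition holds. Since $r$ is odd, all the $q_m$ have the same parity, and since almost all of them vanish, they are all even. So $c'=\prod_m\Phi_m^{q_m}c=c$.
\end{proof}

\begin{thm}\label{stat}
Let $V$ be a closed connected manifold of dimension $k\ge3$, and let $f:V\to\R^{k+1}$ be a self-transverse immersion. Then $f$ is regularly homotopic to a self-transverse immersion with at most one $(k+1)$-tuple point. It is regularly homotopic to one with none iff its number of $(k+1)$-tuple points is even.
\end{thm}

\begin{proof}
Put $n=k-1$, so that $r=k+1$ and $\R^{k+1}=E\times\R$. The parity of the number of $r$-tuple points is a regular homotopy invariant, as above. We may assume there is at least one such point. After an ambient isotopy, all of them lie on $\Pi=E\times\{0\}$, and $f$ is transverse to $\Pi$. The closed $n$-manifold $M=f^{-1}(\Pi)$ cuts $V$ into $V_+$ and $V_-$, the preimages of the two closed half spaces.

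Let $\alpha$ be a properly embedded arc in general position in $V_+$ or $V_-$, say in $V_+$. We claim that a regular homotopy of $f$ can attach a tube to $M$ along $\alpha$, leaving the set of $r$-tuple points unchanged. Choose a vector field along $f\circ\alpha$ which is transverse to $f$, and tangent to $\Pi$ at the two ends. Map a half disc $\Delta$ into the upper half space so that one boundary arc is $f\circ\alpha$, and $\Delta$ leaves it along this field. Let the other boundary arc go into $\Pi$, with $\Delta$ transverse to $\Pi$ along it and otherwise disjoint from $\Pi$. The ambient dimension is at least 4. So in general position $\Delta$ is immersed, it misses the triple locus of $f$, and its self-intersections are isolated double points off $f(V)$.

Extend $\Delta$ slightly below $\Pi$. Since $\Delta$ deformation retracts to $\alpha$, it thickens to an immersion of $\Delta\times D^n$ in which $\alpha\times D^n$ is a tubular neighborhood of $\alpha$ in $V$. Push a thin neighborhood of $\alpha$ across $\Delta$, to just below $\Pi$. This attaches the required tube to $M$. By the argument of Lemma \ref{thin}, every point near $\Delta$ has at most $3<r$ preimages, which proves the claim.

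If $M$ is disconnected then, since $V$ is connected, some component of $V_+$ or $V_-$ has two boundary components, and we join these by a tube. Repeating this makes $M$ connected. If now $V$ is non-orientable and $M$ is orientable, then one of $V_\pm$ is non-orientable, and one more tube makes $M$ non-orientable.

Over a thin slab $E\times[-\eta,\eta]$, the immersion $f$ is the track of a regular homotopy $H$ of $M$, and this slab contains all the $r$-tuple points. After a small perturbation, $f$ is self-transverse and $H$ is generic. A deformation of $H$ relative to its ends gives a regular homotopy of $f$. So if $n$ is even or $V$ is non-orientable, we are done by Theorem \ref{dyn}(1).

Assume $n$ is odd and $V$ is orientable. With suitable orientations, $d_y(H_t)$ is the degree of $f$ at $(y,t)$, as is seen by counting intersections with a horizontal ray. Apply the count which gave (\ref{count}) to the closed 1-manifold of $(n+1)$-tuple points of $f$. It shows that $r(q_{d-\hf}+q_{d+\hf})$ is even for every $d$. By (\ref{count}), $H$ satisfies the condition of Theorem \ref{dyn}(2), and so all the $r$-tuple points can be removed.
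\end{proof}

Eccles \cite{E} proved that for $k\geq4$, every self-transverse immersion of a closed orientable $k$-manifold into $\R^{k+1}$ has an even number of $(k+1)$-tuple points. By Smale's classification \cite{Sm}, and since $\pi_6(SO(7))=0$, the sphere $S^6$ can be everted in $\R^7$. That is, the inclusion $e$ is regularly homotopic to $-e$.

\begin{cor}\label{ecc}
\begin{enumerate}
\item For $k\ge4$, every immersion of a closed connected orientable $k$-manifold into $\R^{k+1}$ is regularly homotopic to one with no $(k+1)$-tuple points.
\item Every eversion of $S^6$ in $\R^7$ is homotopic, relative to its ends, to one with no $8$-tuple points.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) follows from Theorem \ref{stat}. For (2), take the eversion to be generic, and cap its track with an embedded 7-disc at each end. This gives a self-transverse immersion of a closed orientable 7-manifold into $\R^8$ with the same $8$-tuple points. Their number is therefore even, and Theorem \ref{dyn}(1) applies.
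\end{proof}

\section{Quadruple points of surfaces}\label{quad}

Now let $F$ be a closed connected surface, so that clean means free of quadruple points. By \cite{N1} (see also \cite{N3} for orientable and \cite{N4} for non-orientable $F$), if $i,j:F\to\R^3$ are regularly homotopic generic immersions, then all generic regular homotopies between them have the same number mod 2 of quadruple points. This number $Q(i,j)\in\Z/2$ extends to clean $i,j$ by perturbation.

\begin{thm}\label{surf}
Let $F$ be a closed connected surface, and let $i,j:F\to\R^3$ be regularly homotopic immersions without quadruple points. Then $i$ and $j$ are joined by a regular homotopy without quadruple points iff $Q(i,j)=0$. If $Q(i,j)=1$, they are joined by one with exactly one quadruple point. In both cases the regular homotopy may be chosen in any prescribed homotopy class of paths from $i$ to $j$.

The immersions without quadruple points in any regular homotopy class form precisely two components.
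\end{thm}

\begin{proof}
Perturb $i$ and $j$, through clean immersions, to be generic, and apply Theorem \ref{dyn}(1) with $n=2$. For the last statement, both values of $Q$ occur, since by Proposition \ref{act} every regular homotopy class contains a passage.
\end{proof}

\begin{cor}\label{sph}
Let $e:S^2\to\R^3$ be the inclusion. Every immersion $S^2\to\R^3$ without quadruple points is joined by a regular homotopy without quadruple points to exactly one of $e$ and $-e$.
\end{cor}

\begin{proof}
All immersions of $S^2$ into $\R^3$ are regularly homotopic \cite{Sm}, and by \cite{MB}, $e$ and $-e$ lie in different components of the clean immersions. By Theorem \ref{surf} there are no other components.
\end{proof}

The members of Seidel's family $J$ have no triple points, so Corollary \ref{sph} applies to them, and the answer to \cite[Question 1.8]{Se} is negative.

Let $W$ denote the Willmore energy. Question 1.12 of \cite{MS} concerns an immersed sphere $f$ with $W(f)\le16\pi$ which can be deformed into a round sphere without quadruple points. It asks whether $f$ can also be deformed into a round sphere with energy at most $W(f)$ throughout. By \cite[Section 1.3]{MS}, $J$ contains immersions with energy arbitrarily close to $8\pi$. By \cite[Corollary 1.3]{MS}, every regular homotopy from a member of $J$ to an embedding has energy greater than $12\pi$ at some time. So by Corollary \ref{sph}, any $f\in J$ with $W(f)\le12\pi$ gives a negative answer.

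We finally consider reparametrizations. An immersion $i$ induces a quadratic form on $H_1(F;\Z/2)$, see \cite{P}. For a diffeomorphism $h$ of $F$, the immersions $i$ and $i\circ h$ are regularly homotopic iff the induced map $h_*$ preserves this form. In that case, by \cite{N2} and \cite[Theorem 4.1]{N4},
$$Q(i,i\circ h)=\Omega(h):=\big(\mathrm{rank}(h_*-\Id)+\theta(h)\big)\bmod2 .$$
Here, for $F$ orientable of genus $g$, $\theta(h)$ is $g+1$ if $h$ reverses orientation and 0 otherwise. For $F$ non-orientable, $\theta(h)$ is 1 if $h$ acts on $H_1(F;\mathbb Q)$ with negative determinant and 0 otherwise. Theorem \ref{surf} turns this obstruction into a criterion:

\begin{cor}\label{diff}
Let $i:F\to\R^3$ be an immersion without quadruple points, and let $h$ be a diffeomorphism of $F$. Then $i$ and $i\circ h$ are joined by a regular homotopy without quadruple points iff $h_*$ preserves the quadratic form of $i$ and $\Omega(h)=0$.
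\end{cor}

\begin{cor}\label{image}
Let $F\ne\R P^2$, and let $i,j:F\to\R^3$ be regularly homotopic immersions without quadruple points. Then there is a diffeomorphism $h$ of $F$ such that $i$ and $j\circ h$ are joined by a regular homotopy without quadruple points. For $F=\R P^2$, such $h$ exists only when $Q(i,j)=0$.
\end{cor}

\begin{proof}
By Theorem \ref{surf} it is enough to find $h$ preserving the form of $j$ with $\Omega(h)=1$. For $S^2$ take a reflection. For orientable $F$ of positive genus, the $\Z/2$-valued form takes the value 1 on some simple closed curve. The Dehn twist along it preserves the form and has $\mathrm{rank}(h_*-\Id)=1$. For non-orientable $F\ne\R P^2$ take a $Y$-map, which has $h_*=\Id$ and $\Omega(h)=1$ \cite[Section 4]{N4}. Every diffeomorphism of $\R P^2$ is isotopic to the identity, which gives the last statement.
\end{proof}

So if parametrizations are ignored, forbidding quadruple points leaves Pinkall's classification of immersed surfaces \cite{P} unchanged, with one exception. The projective plane has four classes instead of two.

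\begin{thebibliography}{AMSW}

\bibitem[AMSW]{AMSW} S. Avvakumov, I. Mabillard, A. Skopenkov, U. Wagner: \emph{Eliminating higher-multiplicity intersections, III. Codimension 2.} Israel J. Math. 245 (2021), 501--534.

\bibitem[E]{E} P. J. Eccles: \emph{Multiple points of codimension one immersions of oriented manifolds.} Math. Proc. Cambridge Philos. Soc. 87 (1980), 213--220.

\bibitem[F]{F} M. H. Freedman: \emph{Quadruple points of 3-manifolds in $S^4$.} Comment. Math. Helv. 53 (1978), 385--394.

\bibitem[G]{G} V. V. Goryunov: \emph{Local invariants of mappings of surfaces into three-space.} The Arnold--Gelfand Mathematical Seminars, Birkh\"auser (1997), 223--255.

\bibitem[H]{H} K. Habiro: \emph{Claspers and finite type invariants of links.} Geom. Topol. 4 (2000), 1--83.

\bibitem[LY]{LY} P. Li, S.-T. Yau: \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.} Invent. Math. 69 (1982), 269--291.

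\bibitem[MW]{MW} I. Mabillard, U. Wagner: \emph{Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems.} arXiv:1508.02349.

\bibitem[MS]{MS} E. M\"ader-Baumdicker, J. Seidel: \emph{The Willmore energy landscape of spheres and avoidable singularities of the Willmore flow.} arXiv:2506.23359.

\bibitem[MB]{MB} N. Max, T. Banchoff: \emph{Every sphere eversion has a quadruple point.} Contributions to Analysis and Geometry, Johns Hopkins University Press (1981), 191--209.

\bibitem[N1]{N1} T. Nowik: \emph{Quadruple points of regular homotopies of surfaces in 3-manifolds.} Topology 39 (2000), 1069--1088.

\bibitem[N2]{N2} T. Nowik: \emph{Automorphisms and embeddings of surfaces and quadruple points of regular homotopies.} J. Differential Geom. 58 (2001), 421--455.

\bibitem[N3]{N3} T. Nowik: \emph{Order one invariants of immersions of surfaces into 3-space.} Math. Ann. 328 (2004), 261--283.

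\bibitem[N4]{N4} T. Nowik: \emph{Immersions of non-orientable surfaces.} Topology Appl. 154 (2007), 1881--1893. Numbering as in the arXiv version of October 2003.

\bibitem[P]{P} U. Pinkall: \emph{Regular homotopy classes of immersed surfaces.} Topology 24 (1985), 421--434.

\bibitem[Se]{Se} J. Seidel: \emph{An invariant for triple-point-free immersed spheres.} Preprint (2025).

\bibitem[Sm]{Sm} S. Smale: \emph{The classification of immersions of spheres in Euclidean spaces.} Ann. of Math. 69 (1959), 327--344.

\end{thebibliography}

\end{document}
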